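\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\lo}{\longrightarrow}
\newcommand{\black}{{\blacksquare}}

\begin{document}

\title{A direct proof of Levin's theorem on Cartesian products}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a direct proof of Levin's theorem that a product of $n+2$ hereditarily
infinite dimensional compact metric spaces has a closed subset of dimension $n$.
The proof uses neither extension theory nor cohomological dimension. The subset
is found inside the zero set of a generic map to the cone over a Moore space.
\bigskip
\\
{\bf Math. Subj. Class.:} 54F45 (55M10)
\end{abstract}

\section{Introduction}

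All spaces in this note are separable and metrizable, all maps are continuous,
and $\dim$ stands for the covering dimension. A compactum is a compact metric
space, and a continuum is a connected compactum with more than one point.

A compactum is called hereditarily infinite dimensional if its dimension is
infinite and it has no closed subset of finite positive dimension. The first
examples are due to Henderson \cite{henderson}. Levin \cite{levin} discovered
that this property does not survive taking products. Our purpose is to give a
simpler proof of his result.

\begin{theorem}
\label{main}
Let $n\geq 1$ and let $X_1,\dots,X_{n+2}$ be compacta of positive dimension.
Then $X_1\times\dots\times X_{n+2}$ has a closed subset of dimension $n$.
In particular, no product of three hereditarily infinite dimensional compacta
is hereditarily infinite dimensional.
\end{theorem}

Levin states the theorem for hereditarily infinite dimensional factors. This is
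the essential case, but our argument has no use for the restriction.

The proof in \cite{levin} rests on six results of extension theory and
cohomological dimension theory: Olszewski's completion theorem, Dranishnikov's
splitting theorem, Dranishnikov's comparison of extension and cohomological
dimensions, Levin's mapping theorem for extension dimension, Bockstein's product
formula and Dydak's union theorem. They are applied to joins of Moore spaces of
the groups $\z_p$ and $\z_{p^\infty}$. Levin asked for an elementary direct
proof, and we know of no other proof in the literature.

The proof below uses none of these six results. Its tools are Baire's theorem
and textbook facts on covering dimension. Algebraic topology does not disappear
entirely, but it is reduced to two standard properties of the complex $M$ obtained
by attaching a disk to a circle with degree $p$: the circle generates
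$H_1(M)=\z_p$, and $p^2$ times the identity of $\Sigma^2M$ is null-homotopic.

Here is the plan. Let $K$ be the cone over $M$, with vertex $0$. On the zero set of
a generic map from a compactum to $K$, the $p^2$-th power of any complex function
can be approximated by functions without zeros. We choose $p$ and continua
$Y_i\subset X_i$ so that closed subsets of $Y_i$ with this property have dimension
at most $1$. The key observation is that a generic map $Y_i\times K\lo K$ then has
a zero set of dimension at most $4$, because this set projects to the
$3$-dimensional space $K$ with fibers of dimension at most $1$. Composing with such
maps, one factor at a time, we find that a generic map $\prod Y_i\lo K$ has a
finite dimensional zero set. For a non-empty open set of maps, the zero set has
dimension at least $n$.

Two ideas are taken from \cite{levin}: to shrink the factors so that a single
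prime suits all of them, and to work with the Moore space $M$.
Proposition \ref{generic} is modeled on Dranishnikov's generalization of the
Eilenberg--Borsuk theorem \cite{dranishnikov} (see also \cite{d-d}), which underlies
the splitting theorem; we prove what we need directly. The use of generic maps in
dimension theory goes back to Hurewicz, and the passage from continua to nearby
paths in Proposition \ref{lower} is a standard device.

Our method loses two dimensions, as Levin's does, and so it leaves open the
following question from \cite{levin}.

\begin{problem}
Can a product of two hereditarily infinite dimensional compacta be hereditarily
infinite dimensional?
\end{problem}

\section{Proof of Theorem \ref{main}}

We begin with the classical facts that will be needed.

\begin{theorem}
\label{unstable}
{\rm \cite[Theorems VI 1 and VI 2]{hw}}
Let $r\geq 1$. A compactum $X$ has $\dim X<r$ if and only if every map
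$X\lo\R^r$ is a uniform limit of maps without zeros.
\end{theorem}

\begin{theorem}
\label{hurewicz}
{\rm \cite[Theorem VI 7]{hw}}
If all fibers of a map of compacta $X\lo Y$ have dimension at most $r$, then
$\dim X\leq \dim Y+r$.
\end{theorem}

We also use three basic properties of dimension, see \cite{engelking}.
A compactum of positive dimension contains a continuum. A compactum of finite
dimension at least $n$ has a closed subset of dimension $n$. A closed subset $F$ of
a compactum $X$ has $\dim F<r$ if and only if $F$ can be covered by finite families
of arbitrarily small open subsets of $X$ of order at most $r$. Here order at most
$r$ means that no point lies in more than $r$ members of the family.

Products carry the maximum metric and spaces of maps carry the supremum metric.
Two maps are $\delta$-close if their distance is less than $\delta$. For compacta
$X$ and $Y$, a property holds for a {\em generic} map $X\lo Y$ if it holds on a
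countable intersection of open dense subsets of $C(X,Y)$. By Baire's theorem, the
maps with such a property are dense.

Let $m$ be a positive integer. We say that a compactum $X$ has {\em exponent} $m$
if, for every map $f:X\lo\C$, the power $f^m$ is a uniform limit of maps
$X\lo\C\setminus\{0\}$. We do not require $m$ to be minimal. By Tietze's theorem,
this property passes to closed subsets.

\begin{proposition}
\label{prime}
Let $X_1,\dots,X_k$ be compacta of positive dimension. There are a prime $p$ and
continua $Y_i\subset X_i$ such that, for each $i$, every closed subset of $Y_i$
of exponent $p^2$ has dimension at most $1$.
\end{proposition}
{\bf Proof.} First we show that a compactum $F$ with two coprime exponents $a$
and $b$ has $\dim F\leq 1$. Take positive integers $r,s$ with $ra-sb=1$. Given
$f:F\lo\C$, let $w:F\lo\C$ be the map with the same argument as $f$ and with
$|w|^{ra+sb}=|f|$. Then
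$$f=(w^r)^a\,(\overline{w}^{\,s})^b.$$
Both factors are uniform limits of maps without zeros, and hence so is $f$.
Theorem \ref{unstable} gives $\dim F\leq 1$.

If $X_i$ contains a continuum that has some exponent $m_i$, let $Y_i$ be such a
continuum. Otherwise let $Y_i$ be any continuum in $X_i$ and put $m_i=1$. Let $p$
be a prime dividing none of the $m_i$, and let $F\subset Y_i$ be a closed set of
exponent $p^2$. In the first case $F$ has the coprime exponents $m_i$ and $p^2$, so
$\dim F\leq 1$. In the second case $F$ contains no continuum, so $\dim F\leq 0$.
$\black$
\bigskip

Given a prime $p$, let $M$ be the $2$-dimensional polyhedron obtained by attaching
a disk to the circle $S^1$ along the map $z\mapsto z^p$. Embed $M$ in the unit
sphere of a Euclidean space and let
$$K=\{tx: x\in M,\ 0\leq t\leq 1\}$$
be the cone over $M$. It is a $3$-dimensional compactum, homeomorphic to a
polyhedron. Given a norm on $\R^r$, write $|(x,v)|=\max(|x|,|v|)$ for
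$(x,v)\in K\times\R^r$, and put
$$J_r=\{(x,v)\in K\times \R^r: |(x,v)|=1\}.$$
This is the join $M*S^{r-1}$, that is, the $r$-fold suspension of $M$. Radial
projection retracts $(K\times\R^r)\setminus\{0\}$ onto $J_r$.

\begin{proposition}
\label{generic}
Let $X$ be a compactum. For a generic map $g:X\lo K$, the set $g^{-1}(0)$ has
exponent $p^2$.
\end{proposition}
{\bf Proof.} Put $m=p^2$ and define $\mu:K\times\C\lo K\times\C$ by
$\mu(x,z)=(x,z^m)$. We first show that $\mu$ is a uniform limit of maps without
zeros.

For any pointed space $T$, the Puppe sequence \cite[Section 4.3]{hatcher} of the
attaching map of $M$ contains the exact sequence of abelian groups
$$\pi_4(T)\stackrel{p}{\lo}\pi_4(T)\lo[\Sigma^2M,T]\lo
\pi_3(T)\stackrel{p}{\lo}\pi_3(T).$$
So $p^2$ annihilates the middle group. Now $\mu$ maps $J_2=M*S^1$ to itself, and up
to homotopy this restriction is the join of the identity of $M$ with a map of
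$S^1$ of degree $m$. Under the natural equivalence
$M*S^1\simeq\Sigma M\wedge S^1=\Sigma^2M$ it represents $m$ times the identity.
Hence $\mu:J_2\lo J_2$ is null-homotopic, and it extends to a map
$(\Phi_1,\Phi_2):W\lo J_2$ of the cone $W=\{(x,z):|(x,z)|\leq 1\}$ over $J_2$.
For $0<t<1$ put
$$\mu_t(x,z)=\big(t\,\Phi_1(x/t,z/t),\ t^m\,\Phi_2(x/t,z/t)\big)
\quad\mbox{if } |(x,z)|\leq t,$$
and $\mu_t(x,z)=\mu(x,z)$ if $|(x,z)|\geq t$. The two formulas agree where
$|(x,z)|=t$. The map $\mu_t$ has no zeros, and it differs from $\mu$ by at most
$2t$, as required.

Let $f_1,f_2,\dots$ be dense in $C(X,\C)$. For $j,l\geq 1$, let ${\cal G}_{j,l}$
consist of the maps $g:X\lo K$ for which some map $h:X\lo\C$ is $1/l$-close to
$f_j^m$ and has no common zero with $g$. This set is open because $h^{-1}(0)$ is
compact. It is also dense. Indeed, given any $g$, the map
$(g',h)=\mu_t\circ(g,f_j)$ has no zeros and differs from $(g,f_j^m)$ by at most
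$2t$. So for small $t$ the map $g'$ belongs to ${\cal G}_{j,l}$ and is as close to
$g$ as we wish.

Let $g$ belong to all the ${\cal G}_{j,l}$. On $g^{-1}(0)$, every $f_j^m$ is a
uniform limit of maps without zeros. By Tietze's theorem the restrictions of the
$f_j$ are dense in $C(g^{-1}(0),\C)$, so $g^{-1}(0)$ has exponent $m$. $\black$

\begin{proposition}
\label{upper}
Let $p$ and $Y_1,\dots,Y_k$ be as in Proposition \ref{prime}, and let
$Y=Y_1\times\dots\times Y_k$. For a generic map $g:Y\lo K$, the set $g^{-1}(0)$ is
finite dimensional.
\end{proposition}
{\bf Proof.} Let $q_i:Y\lo Y_i$ be the projection. For $i\leq k$ and $l\geq 1$, let
${\cal H}_{i,l}$ consist of the maps $g:Y\lo K$ such that $g^{-1}(0)$ is covered by
a finite family, of order at most $5$, of open sets $U\subset Y$ with
${\rm diam}\, q_i(U)<1/l$. Since $Y$ is compact, ${\cal H}_{i,l}$ is open.

To see that it is dense, take $g:Y\lo K$ and $\delta>0$. By
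Proposition \ref{generic} there is a map $u:Y_i\times K\lo K$, $\delta$-close to the
projection onto $K$, such that $S=u^{-1}(0)$ has exponent $p^2$. The fibers of the
projection $S\lo K$ are copies of closed subsets of $Y_i$ of exponent $p^2$, so
they have dimension at most $1$. By Theorem \ref{hurewicz},
$$\dim S\leq \dim K+1=4.$$
Cover $S$ by a finite family, of order at most $5$, of open subsets of
$Y_i\times K$ of diameter less than $1/l$. The preimages of these sets under
$(q_i,g):Y\lo Y_i\times K$ show that $u\circ(q_i,g)\in{\cal H}_{i,l}$. This map is
$\delta$-close to $g$, so ${\cal H}_{i,l}$ is dense.

Let $g$ belong to all the ${\cal H}_{i,l}$. For a given $l$, take the families
${\cal U}_1,\dots,{\cal U}_k$ provided by ${\cal H}_{1,l},\dots,{\cal H}_{k,l}$.
The sets $U_1\cap\dots\cap U_k$ with $U_i\in{\cal U}_i$ cover $g^{-1}(0)$, have
diameter less than $1/l$, and form a family of order at most $5^k$. Hence
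$\dim g^{-1}(0)<5^k$. $\black$

\begin{proposition}
\label{lower}
Let $n\geq 1$ and let $Y=Y_1\times\dots\times Y_{n+2}$ be a product of continua.
There is a non-empty open set of maps $g:Y\lo K$ with $\dim g^{-1}(0)\geq n$.
\end{proposition}
{\bf Proof.} Let $I=[-1,1]$ and give $\R^n$ the maximum norm. Identify $I^2$, as a
cone over its boundary, with the subcone of $K$ over $S^1\subset M$. Then
$I^{n+2}\subset K\times\R^n$, and the inclusion $\partial I^{n+2}\subset J_n$ is the
$n$-fold suspension of $S^1\subset M$. Thus $\partial I^{n+2}$ represents a
generator of $H_{n+1}(J_n)\cong H_1(M)=\z_p$, and so it is not null-homotopic in
$N=(K\times\R^n)\setminus\{0\}$. Since $N$ is a neighborhood retract in a Euclidean
space, there is $\delta>0$ such that any map to $N$ that is $\delta$-close to a map
into $\partial I^{n+2}$ is homotopic to it in $N$.

Choose maps $\phi_i$ of $Y_i$ onto $I$, and write their product
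$\phi:Y\lo I^{n+2}$ as $(\phi',\phi'')$, where $\phi':Y\lo I^2\subset K$ and
$\phi'':Y\lo I^n$. We claim that $\dim g^{-1}(0)\geq n$ whenever $g:Y\lo K$ is
$\delta$-close to $\phi'$.

Suppose that $\dim g^{-1}(0)<n$. By Theorem \ref{unstable} and Tietze's theorem,
some map $h:Y\lo\R^n$ is $\delta$-close to $\phi''$ and has no zeros on
$g^{-1}(0)$. Then $\psi=(g,h)$ maps $Y$ to $N$ and is $\delta$-close to $\phi$.
Embed each $Y_i$ in the Hilbert cube $Q$ and extend $\phi_i$ to a map $Q\lo I$;
this extends $\phi$ over $Q^{n+2}$. For sufficiently small open neighborhoods $V_i$
of $Y_i$ in $Q$, the map $\psi$ extends to a map
$V_1\times\dots\times V_{n+2}\lo N$ that is still $\delta$-close to $\phi$.

The connected set $Y_i$ lies in one path component of $V_i$, so there is a path
$\gamma_i:I\lo V_i$ with $\phi_i\gamma_i(-1)=-1$ and $\phi_i\gamma_i(1)=1$. Put
$\gamma=\gamma_1\times\dots\times\gamma_{n+2}$. The map $\phi\gamma$ sends each face
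of $I^{n+2}$ to itself, so its restriction to $\partial I^{n+2}$ is homotopic to the
identity of $\partial I^{n+2}$. By the choice of $\delta$, the restriction of
$\psi\gamma$ to $\partial I^{n+2}$ is homotopic in $N$ to the inclusion. But
$\psi\gamma$ maps the whole cube to $N$, so the inclusion is null-homotopic in $N$.
This is a contradiction. $\black$
\bigskip

\noindent
{\bf Proof of Theorem \ref{main}.} Choose $p$ and continua $Y_i\subset X_i$ by
Proposition \ref{prime}, and let $Y=Y_1\times\dots\times Y_{n+2}$. By
Proposition \ref{upper}, the maps $Y\lo K$ with a finite dimensional zero set are
dense. One of them, say $g$, therefore lies in the open set of
Proposition \ref{lower}. Then $g^{-1}(0)$ is a compact subset of
$X_1\times\dots\times X_{n+2}$ with $n\leq\dim g^{-1}(0)<\infty$, and so it has a
closed subset of dimension $n$. The last assertion of the theorem follows from the
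case $n=1$. $\black$

\end{document}
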